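\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}
\usepackage{amssymb}
\usepackage{enumitem}

\def\str#1{\mathbf{#1}}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rd}{read}
\DeclareMathOperator{\osc}{osc}
\def\cA{\mathcal A}
\def\cR{\mathcal R}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Completion flows of the atomless Boolean algebra]{Completion flows of the countable atomless Boolean algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the automorphism group of the countable atomless Boolean algebra has no universal completion flow. We also color this algebra so that each of its atomless subalgebras contains every colored finite Boolean algebra.
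\end{abstract}

\maketitle

\section{Introduction}
Our main result is the following, where $\mathfrak c=2^{\aleph_0}$.
\begin{theorem}\label{thm:main}
The automorphism group $G$ of the countable atomless Boolean algebra $\str B$, that is, the homeomorphism group of the Cantor set, has no universal completion flow. In fact, there is a family of $2^{\mathfrak c}$ completion flows of $G$ such that every completion flow of $G$ maps onto at most $\mathfrak c$ of its members.
\end{theorem}

Kechris, Pestov, and Todorcevic~\cite[Problem~11.2]{KPT} asked for the dynamical counterparts of infinite Ramsey theorems for seven kinds of homogeneous structures, the last of which is the canonically ordered atomless Boolean algebra. As in~\cite{BCC}, we study the unordered version. Completion flows are the counterpart proposed by Zucker~\cite{Zucker}, and we begin by recalling them.

Let $\str K$ be a countable homogeneous structure, and write $\Emb(\str A,\str K)$ for the set of embeddings of $\str A$ into $\str K$. A \emph{flow} is a compact Hausdorff space $X$ with a continuous right action of $\Aut(\str K)$. The action extends to the left completion $\Emb(\str K,\str K)$ of the group: if automorphisms $g_n$ converge pointwise to $\eta$, then $y\eta=\lim_n yg_n$. A point $y\in X$ is a \emph{completion point} if $y\eta$ has dense orbit for every $\eta\in\Emb(\str K,\str K)$, and $X$ is a \emph{completion flow} if it has such a point. Informally, a completion point is a coloring which cannot be simplified by passing to a copy of $\str K$. A completion flow is \emph{universal} if it maps continuously and equivariantly onto every completion flow.

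Recall that a finite substructure $\str A$ has \emph{finite big Ramsey degree} in $\str K$ if, for some $t<\omega$, every finite coloring of $\Emb(\str A,\str K)$ takes at most $t$ values on some copy of $\str K$. A \emph{big Ramsey structure} is an expansion of $\str K$ which witnesses the exact finite degrees of all $\str A$ at once; see~\cite{survey}. Zucker proved that a big Ramsey structure yields a universal completion flow. The question whether every topological group has one goes back to~\cite{Zucker} and is raised again in~\cite{BCC}. By Theorem~\ref{thm:main} this fails for $\Aut(\str B)$, although the universal minimal flow of this group is metrizable~\cite{GW}.

The closest earlier work is that of Barto\v sov\'a, Chodounsk\'y, Csima, Hubi\v cka, Kone\v cn\'y, Lakerdas-Gayle, Todorcevic, Unger, and Zucker~\cite{BCC}, who proved that the 3-atom algebra has infinite big Ramsey degree in $\str B$. (Ma\v sulovi\'c~\cite{Masulovic} has since obtained finite degrees for the topological Boolean algebra $2^\omega$.) They posed three problems: to find the degree of the 2-atom algebra, to prove an optimal infinite Ramsey theorem for $\str B$, and to find substitutes for a big Ramsey structure and its flow. Theorem~\ref{thm:main} shows that the third problem has no solution in terms of a universal completion flow, even if expansions in arbitrary languages and non-metrizable flows are allowed.

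Our method also shows that far more than infinitely many colors can survive in all copies of $\str B$. Every finite arrangement of colors can.

\begin{theorem}\label{thm:universal}
There is a coloring $\chi\colon\str B\to\omega$ with the following property. For every atomless subalgebra $\str C$ of $\str B$, every finite Boolean algebra $\str D$, and every $\kappa\colon\str D\setminus\{0,1\}\to\omega$, there is $\iota\in\Emb(\str D,\str C)$ such that $\chi(\iota(a))=\kappa(a)$ for all $a\in \str D\setminus\{0,1\}$.

Consequently, the full shift $K^{\Emb(\str A,\str B)}$ is a completion flow for every non-empty separable compact Hausdorff space $K$ and every finite Boolean algebra $\str A$ with at least two atoms.
\end{theorem}

In particular, the degree in the first problem is infinite. As for the second problem, we determine all partition relations of finite degree which $\str B$ satisfies with an infinite algebra as the target. There is just one, and it comes from Hindman's theorem.

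\begin{theorem}\label{thm:hindman}
Let $\str A$ be a Boolean algebra with $k$ atoms, finite and with $k\geq 2$, and let $\str C$ be a countably infinite Boolean algebra. If $k=2$ and $\str C$ is the finite--cofinite algebra, then every finite coloring of $\Emb(\str A,\str B)$ takes at most two values on some copy of $\str C$. In all other cases there is a coloring $\Emb(\str A,\str B)\to\omega$ which takes every value on every copy of $\str C$.
\end{theorem}

All three proofs use an oscillation with values in free groups. It lets us write an arbitrary finite message into any atomless subalgebra, in such a way that a short sum of successive elements which carry messages cannot produce a new one. For Theorem~\ref{thm:main}, we use this to build flows whose points attach a set of integers to each pair of elements of $\str B$. In any completion point, passing to a copy can make these sets almost contained in a prescribed generator of a filter, and it can also force them to contain large integers. Hence two flows built from incompatible filters cannot use the same sets inside a common completion flow. There are $2^{\mathfrak c}$ filters but only $\mathfrak c$ ways to attach the sets.

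Several ideas come from earlier work. Oscillation is due to Todorcevic~\cite{Tod}. It was used for big Ramsey degrees in~\cite{LNPS,CEW}, and its application to the boundary points of elements of $\str B$ is from~\cite{BCC}. The use of codes and widely separated scales to plant prescribed finite configurations in every subspace is familiar from Banach space theory~\cite{MR,OS}. Our filters come from Hausdorff's independent family~\cite{Hausdorff}, and the final count imitates the standard count of names for reals in a ccc forcing.

The following questions are not settled here.
\begin{problem}
Does the automorphism group of the canonically ordered countable atomless Boolean algebra have a universal completion flow?
\end{problem}
\begin{problem}
Are any two metrizable completion flows of $\Aut(\str B)$ factors of a single completion flow?
\end{problem}

\section{A tree representation of the countable atomless Boolean algebra}

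An integer $n\geq0$ also stands for the set of its predecessors, and $[n]=\{1,\dots,n\}$. Symmetric difference is denoted by $+$. For non-empty finite $F,F'\subseteq\omega$, we write $F<F'$ if $\max F<\min F'$.

Fix $p\colon\omega\setminus\{0\}\to\omega$ such that $p(t)<t$ for all $t$ and every $p^{-1}(s)$ is infinite. We regard $\omega$ as a tree with root $0$ in which $p(t)$ is the parent of $t$. The \emph{boundary} of $a\subseteq\omega$ is
\[\partial a=\{t\geq1:\text{exactly one of $t$ and $p(t)$ belongs to $a$}\}.\]
Let $\str B$ consist of the sets with finite boundary. We call $\emptyset$ and $\omega$ \emph{trivial}; they are the only sets with empty boundary. Put $\ell(a)=\max(\partial a\cup\{0\})$ and $\str B_M=\{a\in\str B:\ell(a)\leq M\}$. We write $a\ll b$ if $a$ and $b$ are non-trivial and $\partial a<\partial b$.

\begin{observation}
$\str B$ is a countable atomless subalgebra of $\mathcal P(\omega)$, and $a\mapsto a\cap\{0,\dots,M\}$ is an isomorphism of $\str B_M$ onto $\mathcal P(\{0,\dots,M\})$.
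\end{observation}
\begin{proof}
We have $\partial(a+b)=\partial a+\partial b$ and $\partial(a\cap b)\subseteq\partial a\cup\partial b$, so each $\str B_M$ is a subalgebra. Every subset of $\{0,\dots,M\}$ extends uniquely to a set with no boundary points above $M$. The atom of $\str B_M$ containing $t\leq M$ is split in $\str B_s$ whenever $s>M$ and $p(s)=t$.
\end{proof}

For $t\geq1$, let $h_t$ consist of $t$ and its descendants, so that $\partial h_t=\{t\}$. Given a sequence $(g_t)$ and a finite set $F$ of indices, put $g_F=\sum_{t\in F}g_t$. Every $a\in\str B$ equals $h_{\partial a}$ if $0\notin a$, and the complement of $h_{\partial a}$ otherwise.

A finite or infinite sequence $g_1,g_2,\dots$ in $\str B$ is a \emph{Haar sequence} if each $g_t$ is a non-empty proper subset of its \emph{cell}
\[g_{p(t)}\setminus\bigcup\{g_s:1\leq s<t,\ p(s)=p(t)\},\]
where $g_0=\omega$. The cell is an atom of the algebra generated by $g_1,\dots,g_{t-1}$. Since $(h_t)$ is itself a Haar sequence, the map $h_t\mapsto g_t$ extends to an embedding of $\str B_M$ if the sequence has length $M$, and of $\str B$ if it is infinite.

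We say that there are \emph{arbitrarily late} sets with some property if there are non-empty sets with this property and arbitrarily large minima. An element $c$ of a subalgebra $\str C$ is \emph{large} if $\str C$ contains infinitely many subsets of $c$.

\begin{lemma}\label{lem:late}
Let $\str C$ be a subalgebra of $\str B$, and let $g,d\in\str B$.
\begin{enumerate}[label=(\alph*)]
\item If $c\in\str C$ is large, then $\str C$ contains arbitrarily late subsets of $c$.
\item If $\emptyset\neq g\subseteq d$ and $\min g>\ell(d)$, then $\min\partial g=\min g$, $g\neq d$, and $\partial g\subseteq d$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), add two distinct subsets of $c$ in $\str C$ with the same trace on a given $n$. In (b), the first assertion holds because $0\notin g$, and the second because $d$ meets $\{0,\dots,\ell(d)\}$. If $t\in\partial g$, then one of $t,p(t)$ lies in $d$. As $t\notin\partial d$, both do.
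\end{proof}

\section{Oscillation in free groups}

A \emph{message} is any hereditarily finite set. Fix a list $(M_j,u_j,\lambda_j)_{j\geq1}$ in which the following triples $(M,u,\lambda)$ all occur infinitely often: $M\geq1$, the function $u\colon\omega\to\{0,\dots,M\}$ has all its fibers in $\str B$, and $\lambda$ is a message. We call the index $j$ a \emph{channel}.

Let $\Gamma_j$ be the free group on $x_1,\dots,x_{M_j}$, and put $x_0=1$. Define $\gamma_j(t,t')=x_{u_j(t')}$ if $u_j(t)=0$, and $\gamma_j(t,t')=1$ otherwise. For non-trivial $b$ with $\partial b=\{t_1<\dots<t_s\}$, put
\[\osc_j(b)=\gamma_j(t_1,t_2)\cdots\gamma_j(t_{s-1},t_s)\gamma_j(t_s,t_1).\]
This word records where the boundary of $b$ goes each time it leaves $u_j^{-1}(0)$. If $b_1\ll\dots\ll b_N$, then
\begin{equation}\label{eq:sum}
\osc_j(b_1+\dots+b_N)=\osc_j(b_1)\delta_1\cdots\osc_j(b_N)\delta_N,
\end{equation}
where $\delta_i=\gamma_j(\ell(b_i),\min\partial b_i)^{-1}\gamma_j(\ell(b_i),\min\partial b_{i+1})$ and $b_{N+1}=b_1$. Each $\delta_i$ has length at most $2$, and all $\delta_i$ equal $1$ if $u_j$ is constant on the points $\min\partial b_i$.

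Put $L_j=(j+2)^2$. For non-empty $F=\{t_1<\dots<t_s\}\subseteq[M_j]$, let
\[w_{j,F}=x_{t_1}^{L_j}\cdots x_{t_s}^{L_j}.\]
For every prime $q$, each non-identity element of a free group survives in a quotient which is a finite $q$-group~\cite{Iwasawa}. We can therefore fix a surjective homomorphism $\theta_j\colon\Gamma_j\to Q_j$ such that $|Q_j|$ is a power of the $j$-th prime and $\theta_j$ is injective on the elements of length at most $j(M_jL_j+2)$. Put $\Psi_j=\theta_j\circ\osc_j$.

\begin{definition}
A non-trivial $b\in\str B$ is \emph{quiet} at $j$ if $\Psi_j(b)=\theta_j(w)$ for some $w$ of length at most $j$. For $n\geq1$, we write $\rd_n(b)=(j,F)$ if $j\geq n$ is the least channel from $n$ on at which $b$ is not quiet, and $\Psi_j(b)=\theta_j(w_{j,F})$. If there is no such pair, then $\rd_n(b)$ is undefined.
\end{definition}

By the choice of $\theta_j$, the equation $\Psi_j(b)=\theta_j(w_{j,F})$ determines $F$ and implies that $b$ is not quiet at $j$. Also, $\rd_n(b)$ depends only on $n$ and $\partial b$. The next theorem contains the two properties of readings on which our constructions rest.

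\begin{theorem}\label{thm:read}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Let $N\leq n$ and $b_1\ll\dots\ll b_N$. Suppose that $\rd_n(b_i)=(j_i,F_i)$ for all $i$ and $\rd_n(b_1+\dots+b_N)=(j,F)$. Then $j=\min_i j_i$, and the sets $F_i$ with $j_i=j$, listed in the order of $i$, form a $<$-increasing sequence with union $F$.
\item Let $\str C\subseteq\str B$ be an atomless subalgebra, $M\geq1$, and $m<\omega$. Let $\lambda$ and $\Lambda(s,n)$, for $s,n\geq1$, be messages. Then there are a Haar sequence $g_1,\dots,g_M$ in $\str C$ and channels $j_1,\dots,j_M$ with $M_{j_t}=M$ such that
\[m<j_1<\min g_1\leq\ell(g_1)<j_2<\min g_2\leq\ell(g_2)<\dots<j_M<\min g_M,\]
$\lambda_{j_1}=\lambda$, and $\lambda_{j_{s+1}}=\Lambda(s,\ell(g_s))$ for $1\leq s<M$. Moreover, whenever $\emptyset\neq F\subseteq[M]$ and $1\leq n\leq j_{\min F}$, we have $\rd_n(g_F)=(j_r,F)$, where $r$ is least with $j_r\geq n$.
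\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:universal} using Theorem~\ref{thm:read}]
Given $b$, let $\varepsilon=1$ if $0\in b$ and $\varepsilon=0$ otherwise. If $\rd_1(b)=(j,F)$ and $\lambda_j$ is an $\omega$-valued function defined at $(F,\varepsilon)$, put $\chi(b)=\lambda_j(F,\varepsilon)$. In all other cases put $\chi(b)=0$.

We may assume that $\str D=\str B_M$ with $M\geq1$. Apply Theorem~\ref{thm:read}(b) with $\lambda(F,0)=\kappa(h_F)$ and $\lambda(F,1)=\kappa(\omega\setminus h_F)$ for non-empty $F\subseteq[M]$. Since $\rd_1(g_F)=(j_1,F)$ and $0\notin g_F$, the embedding given by $h_t\mapsto g_t$ is as required.

For the last assertion, fix a countable dense $K_0\subseteq K$. Identify the colors of $\chi$ with the triples $(M,\kappa,a)$ where $\kappa\colon\Emb(\str A,\str B_M)\to K_0$ and $a\in\str B_M$. For $e\in\Emb(\str A,\str B)$, put $y(e)=\kappa(e')$ if there are $M$, $\kappa$, and $e'\in\Emb(\str A,\str B_M)$ with $\chi(e(a))=(M,\kappa,e'(a))$ for all atoms $a$ of $\str A$. Define $y(e)$ arbitrarily otherwise. Given $\eta\in\Emb(\str B,\str B)$, $M$, and $\kappa$, the first assertion provides $\iota\colon\str B_M\to\eta[\str B]$ with $y(\iota\circ e')=\kappa(e')$ for all $e'$. By homogeneity, $\iota$ is a restriction of $\eta\circ g$ for some $g\in G$. Hence $y\eta$ has dense orbit.
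\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:read}(a)]
Put $b=b_1+\dots+b_N$ and $j^*=\min_i j_i$, and consider a channel $k$ with $n\leq k\leq j^*$. Each $b_i$ with $j_i\neq k$ is quiet at $k$. So by~\eqref{eq:sum}, $\Psi_k(b)=\theta_k(w)$ for a word $w$ obtained by concatenating the words $w_{k,F_i}$ with $j_i=k$ and inserting at most $E=k(k+2)$ further letters. This word has length at most $k(M_kL_k+2)$, and $L_k>E+k$.

For $k=j^*$, the sum of the exponents in $w$ is at least $L_k-E>k$. By the choice of $\theta_k$, the element $b$ is not quiet at $j^*$, and so $j\leq j^*$.

Now take $k=j$. Then $w=w_{j,F}$ in $\Gamma_j$. Since $E<L_j$, a comparison of the exponent sums of each generator shows that the sets $F_i$ with $j_i=j$ partition $F$. In particular, $j=j^*$. All negative letters of $w$ are among the inserted ones, so free reduction removes at most $E$ positive letters. Thus each of the runs $x_t^{L_j}$ keeps at least one letter. The indices in the reduced word $w_{j,F}$ are non-decreasing, so the runs occur in increasing order.
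\end{proof}

Part (b) needs a lemma which prescribes finitely many values $\Psi_j(g)$ at once. By a \emph{$k$-class} we mean a non-empty fiber of the map $t\mapsto(u_1(t),\dots,u_k(t))$.

\begin{lemma}\label{lem:step}
Let $c_1,\dots,c_m$ be pairwise disjoint large elements of a subalgebra $\str C\subseteq\str B$, with union $c$. Let $\alpha$ be a $k$-class such that there are arbitrarily late $g\in\str C$ with $g\subseteq c$ and $\min g\in\alpha$. Let $\Sigma\subseteq[k]$, and suppose that for each $j\in\Sigma$ the function $u_j$ vanishes on $\alpha$ and each set $u_j^{-1}(r)$, $0\leq r\leq M_j$, includes some $c_i$.

Call $g\in\str C$ \emph{suitable} if $g\subseteq c$, $g$ meets every $c_i$, and $0<\min g\in\alpha$. Then for any choice of $\xi_j\in Q_j$, $j\in\Sigma$, there are arbitrarily late suitable $g$ with $\Psi_j(g)=\xi_j$ for $j\in\Sigma$ and $\Psi_j(g)=1$ for $j\in[k]\setminus\Sigma$.
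\end{lemma}
\begin{proof}
Let $H\subseteq Q_1\times\dots\times Q_k$ consist of the values $(\Psi_j(g))_{j\leq k}$ attained by arbitrarily late suitable $g$. If $g\subseteq c$ is in $\str C$ and $0<\min g\in\alpha$, then its union with later subsets of all the $c_i$ is suitable. As the product is finite, $H\neq\emptyset$.

If $g$ is suitable and $g'\in\str C$ is a sufficiently late subset of $c$, then $g\ll g'$ and $g+g'$ is suitable, with the same minimum as $g$. If $g'$ is suitable too, then $\Psi_j(g+g')=\Psi_j(g)\Psi_j(g')$ for all $j\leq k$ by~\eqref{eq:sum}. So $H$ is closed under products and is therefore a subgroup. The orders of the $Q_j$ are pairwise coprime, so $H$ is the product of its projections $H_j$.

It remains to see that $H_j=Q_j$ for $j\in\Sigma$. Let $r\in[M_j]$ and let $g$ be suitable. Using Lemma~\ref{lem:late}, choose sufficiently late subsets $g',g''\in\str C$ of $c$ with $g\ll g'\ll g''$, $\partial g'\subseteq u_j^{-1}(0)$, and $\partial g''\subseteq u_j^{-1}(r)$. Then $g+g'+g''$ is suitable. Since $u_j(\min g)=0$, the definition of $\osc_j$ gives
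\[\osc_j(g+g'+g'')=\osc_j(g)x_r.\]
Doing this for arbitrarily late $g$ with $\Psi_j(g)=1$ shows that $\theta_j(x_r)\in H_j$. These elements generate $Q_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:read}(b)]
There are a non-empty $c_*\in\str C$ and a $2M$-class $\alpha_*$ such that every non-empty $d\subseteq c_*$ in $\str C$ has arbitrarily late subsets $g\in\str C$ with $\min g\in\alpha_*$. Otherwise, by shrinking once for each of the finitely many classes, we would reach a non-empty element of $\str C$ contradicting Lemma~\ref{lem:late}(a).

We choose $j_t$ and $g_t$ by recursion, so that the fibers of $u_{j_t}$ lie in $\str C$ and
\begin{equation}\label{eq:inv}
e\cap c_*\cap u_{j_1}^{-1}(r_1)\cap\dots\cap u_{j_t}^{-1}(r_t)\neq\emptyset
\end{equation}
for every atom $e$ of the algebra generated by $g_1,\dots,g_t$ and all $\bar r\in\{0,\dots,M\}^t$. For $t=0$ this says that $c_*\neq\emptyset$.

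At step $t$, choose $u\colon\omega\to\{0,\dots,M\}$ whose $M+1$ fibers lie in $\str C$ and each meet all the sets~\eqref{eq:inv} of step $t-1$. This is possible because $\str C$ is atomless. Choose a channel $j_t$ with $M_{j_t}=M$, $u_{j_t}=u$, and the required message, larger than $m$, $2M$, and $\ell(g_{t-1})$. Let $e$ be the cell in which $g_t$ has to lie, and for $\bar r\in\{0,\dots,M\}^t$ let $c_{\bar r}$ be the intersection in~\eqref{eq:inv} for this $e$. These sets are non-empty. By the choice of $c_*$, some $j_t$-class $\alpha\subseteq\alpha_*$ contains the minima of arbitrarily late subsets of $c_{(0,\dots,0)}$ in $\str C$. The functions $u_{j_1},\dots,u_{j_t}$ vanish on $\alpha$.

Apply Lemma~\ref{lem:step} to the sets $c_{\bar r}$ with $k=j_t$, $\Sigma=\{j_1,\dots,j_t\}$, and $\xi_j=\theta_j(x_t^{L_j})$. Take the resulting $g_t$ so late that $\min g_t$ exceeds $j_t$ and all $\ell(c_{\bar r})$. Then $g_t$ meets every $c_{\bar r}$ and includes none of them, so the recursion can continue.

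Finally, let $t=\min F$ and $j\leq j_t$, and compute $\Psi_j(g_F)$ from~\eqref{eq:sum}. If $j\in\{j_1,\dots,j_t\}$, then $u_j(\min g_i)=0$ for all $i\in F$, so $\Psi_j(g_F)=\theta_j(w_{j,F})$. For the other $j$ we have $\Psi_j(g_i)=1$ for all $i\in F$. If $j\leq2M$, then $\Psi_j(g_F)=1$, because all the minima lie in $\alpha_*$. If $j>2M$, then $\Psi_j(g_F)$ is the image of a word of length at most $2M$. In both cases $g_F$ is quiet at $j$, and the readings are as claimed.
\end{proof}

\section{A family of completion flows}

The expansions of $\str B$ to a fixed relational language form a flow with the product topology, in which $y\eta$ is the pullback of $y$ along $\eta$. A \emph{pattern} is a finite Boolean algebra together with interpretations of finitely many symbols of the language. By homogeneity, $y'$ lies in the orbit closure of $y$ if and only if every pattern occurring in $y'$ occurs in $y$. This gives the following.

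\begin{observation}\label{obs:patterns}
An expansion $y'$ is a completion point of the orbit closure of $y$ if and only if, for every atomless subalgebra $\str C$, the patterns occurring in the restriction of $y'$ to $\str C$ are exactly those occurring in $y$.\qed
\end{observation}

We call $y$ \emph{persistent} if it is a completion point of its own orbit closure. Our persistent expansions are built from the objects in the next lemma. The relation $W_A(a,b)$ certifies that sums of few elements like $b$ receive values which lie essentially inside $A$. Part (c) says that there are no further restrictions.

\begin{lemma}\label{lem:vW}
There are a map $v\colon\str B^2\to\mathcal P(\omega)$ and binary relations $W_A$ on $\str B$, for $A\subseteq\omega$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Both $v(a,b)$ and $W_A(a,b)$ depend only on $\ell(a)$ and $\partial b$, and $v(a,b)\subseteq\ell(a)$. Unless $a\ll b$, the set $v(a,b)$ is empty and $W_A(a,b)$ fails. If $W_A(a,b)$ and $1\leq\ell(a')\leq\ell(a)$, then $W_A(a',b)$.
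\item If $b_1\ll\dots\ll b_N$ and $W_A(a,b_i)$ for all $i$, then $v(a,b_1+\dots+b_N)\setminus N\subseteq A$.
\item Let $M\geq1$ and let $\cA\subseteq\mathcal P(\omega)$ be finite. For non-empty $F\subseteq[M]$ and $1\leq s<\min F$, let $v'(s,F)\subseteq\omega$ and $\cA(s,F)\subseteq\cA$. Suppose that $\cA(s,F)\subseteq\cA(s',F)$ for $s'\leq s$, and that
\begin{equation}\label{eq:adm}
F_1<\dots<F_N\text{ and }A\in\bigcap_{i\leq N}\cA(s,F_i)\quad\Longrightarrow\quad v'(s,F_1\cup\dots\cup F_N)\setminus N\subseteq A.
\end{equation}
Then every atomless subalgebra contains a Haar sequence $g_1\ll\dots\ll g_M$, with $\min g_1$ as large as desired, such that for all $s,F$ as above and all $A\in\cA$,
\[v(g_s,g_F)=v'(s,F)\cap\ell(g_s),\qquad W_A(g_s,g_F)\iff A\in\cA(s,F).\]
\end{enumerate}
\end{lemma}
\begin{proof}
An \emph{$n$-table of size $M$} is a message $(n,\tau,S)$, where $\tau(F)\subseteq n$ and $S(F)\subseteq\mathcal P(n)$ are defined for non-empty $F\subseteq[M]$, such that $\tau(F_1\cup\dots\cup F_N)\setminus N\subseteq E$ whenever $F_1<\dots<F_N$ and $E\in S(F_i)$ for all $i$. For non-trivial $b$ and $n\geq1$, define a pair $(v_n(b),S_n(b))$ as follows.
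\begin{itemize}
\item If $\rd_n(b)=(j,F)$ and $\lambda_j$ is an $n$-table $(n,\tau,S)$ of size $M_j$, it is $(\tau(F),S(F))$.
\item If $\rd_n(b)=(j,F)$ and $\lambda_j$ is not such a table, it is $(\emptyset,\mathcal P(n))$.
\item If $\rd_n(b)$ is undefined, it is $(\emptyset,\emptyset)$.
\end{itemize}
For $a\ll b$, put $v(a,b)=v_{\ell(a)}(b)$, and let $W_A(a,b)$ hold if $A\cap n\in S_n(b)$ for all $n\in[\ell(a)]$. On other pairs $v$ is empty and $W_A$ fails. Then (a) is immediate.

For (b), put $n=\ell(a)$ and $b=b_1+\dots+b_N$. We may assume that $N\leq n$ and $v_n(b)\neq\emptyset$. Then $\rd_n(b)=(j,F)$, where $\lambda_j$ is an $n$-table $(n,\tau,S)$ of size $M_j$. Each $\rd_n(b_i)$ is defined, because $A\cap n\in S_n(b_i)$. By Theorem~\ref{thm:read}(a), $F$ is the union of a $<$-increasing sequence of at most $N$ sets $F_i$ with $A\cap n\in S(F_i)$. Hence $\tau(F)\setminus N\subseteq A$.

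For (c), let $\Lambda(s,n)=(n,\tau,S)$, where $\tau(F)=v'(s,F)\cap n$ and $S(F)=\{A\cap n:A\in\cA(s,F)\}$ if $s<\min F$, and both are empty otherwise. Take any $m$ so large that the members of $\cA$ have distinct traces on $m$. By~\eqref{eq:adm}, $\Lambda(s,n)$ is an $n$-table for all $n\geq m$. Apply Theorem~\ref{thm:read}(b) with this $\Lambda$ and $\lambda=\emptyset$.

Let $s<\min F$ and $n\in[\ell(g_s)]$. Then $\rd_n(g_F)=(j_r,F)$ with $r$ least such that $j_r\geq n$. If $n=\ell(g_i)$ for some $i\leq s$, then $r=i+1$, and the message is the $n$-table $\Lambda(i,n)$. For all other $n$ the message is not an $n$-table, and $S_n(g_F)=\mathcal P(n)$. This gives the formula for $v$. It also shows that $W_A(g_s,g_F)$ holds if and only if $A\in\cA(i,F)$ for all $i\leq s$, which is equivalent to $A\in\cA(s,F)$.
\end{proof}

Partition $\omega$ into finite sets $I_0<I_1<\cdots$ with $|I_i|=2^{2^i}$ and infinite sets $J_0,J_1,\dots$ with $0\in J_0$. Put $I=\bigcup_iI_i$, and note that $\min I_i\geq i$. Identify $I_i$ with the set of functions from $\{0,1\}^i$ to $\{0,1\}$. For $k<\omega$, $z\in2^\omega$, and $\varepsilon\in\{0,1\}$, put
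\[A_k=\omega\setminus J_k,\qquad A_{z,\varepsilon}=(\omega\setminus I)\cup\bigcup_{i<\omega}\{\varphi\in I_i:\varphi(z{\restriction}i)=\varepsilon\}.\]
Let $d_k(a,b)$ be the largest element of $v(a,b)\cap J_k$, or $0$ if this set is empty.

\begin{definition}
For an arbitrary function $f\colon2^\omega\to\{0,1\}$, let $y_f$ be the expansion of $\str B$ by the following relations, where $\varphi\in I$, $z\in2^\omega$, and $k,N<\omega$:
\begin{itemize}
\item $a\preceq b$ if $\ell(a)\leq\ell(b)$;
\item $V_\varphi(a,b)$ if $\varphi\in v(a,b)$;
\item $T_{z,N}(a,b)$ if $v(a,b)\setminus N\subseteq A_{z,f(z)}$;
\item $R_z(a,b)$ if $W_{A_{z,f(z)}}(a,b)$;
\item $U_k(a,b)$ if $W_{A_k}(a,b)$ and $I_k\subseteq\ell(b)$;
\item $P(a,b,c)$ if $a\ll b\ll c$ and, for every $k$ with $I_k\subseteq\ell(b)$,
\begin{equation}\label{eq:P}
v(b,c)\cap\bigl(I_k\cup\dots\cup I_{k+d_k(a,b)}\bigr)\neq\emptyset.
\end{equation}
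\end{itemize}
Let $X_f$ be the orbit closure of $y_f$.
\end{definition}

\begin{lemma}\label{lem:persistent}
Every $y_f$ is persistent, so every $X_f$ is a completion flow.
\end{lemma}
\begin{proof}
Fix an atomless subalgebra $\str C$, an integer $M\geq1$, and finitely many symbols. We need an embedding $\iota\colon\str B_M\to\str C$ which preserves these relations and their negations. Choose a finite $Z\subseteq2^\omega$ and $i_0\geq2M$ such that the symbols involve only $z\in Z$ and $\varphi,k<i_0$, and such that the members of $Z$ have distinct restrictions to $i_0$. For each $i\geq i_0$ we can choose $\varphi_i\in I_i\cap\bigcap_{z\in Z}A_{z,f(z)}$. For $k<i_0$, choose $\psi_k\in J_k$ with $\psi_k\geq i_0$. Put
\[v'(s,F)=v(h_s,h_F)\cup\{\varphi_i:i\geq i_0\}\cup\{\psi_k:k<i_0,\ I_k\not\subseteq\max F\}.\]
Let $\cA$ consist of the pairwise distinct sets $A_{z,f(z)}$ for $z\in Z$ and $A_k$ for $k<i_0$. Put $A_{z,f(z)}$ in $\cA(s,F)$ if $R_z(h_s,h_F)$, and put $A_k$ in $\cA(s,F)$ if $U_k(h_s,h_F)$.

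These families decrease with $s$ by Lemma~\ref{lem:vW}(a). To check~\eqref{eq:adm}, let $F=F_1\cup\dots\cup F_N$. Lemma~\ref{lem:vW}(b) takes care of $v(h_s,h_F)$. Every $\varphi_i$ and $\psi_k$ belongs to every member of $\cA$, except that $\psi_k\notin A_k$. But $A_k\in\cA(s,F_1)$ implies $I_k\subseteq\max F_1\leq\max F$, and then $\psi_k$ was not added.

Apply Lemma~\ref{lem:vW}(c) in $\str C$, with $\min g_1$ larger than $\max I_{i_0}$ and all $\psi_k$, and let $\iota(h_t)=g_t$. Then $\iota$ preserves and reflects $\preceq$ and $\ll$, so only $\ll$-increasing pairs and triples need attention. For $a\ll b$ in $\str B_M$ we have
\[v(\iota a,\iota b)=v(a,b)\cup\{\varphi_i:i\geq i_0,\ \varphi_i<\ell(\iota a)\}\cup\{\psi_k:k<i_0,\ I_k\not\subseteq\ell(b)\}.\]
The new elements are at least $i_0$ and lie in $A_{z,f(z)}$ for all $z\in Z$. So the truth values of the chosen $V_\varphi$ and $T_{z,N}$ are unchanged. The same holds for $R_z$ and $U_k$, by the definition of $\cA(s,F)$ and because $I_k\subseteq\ell(\iota b)$ for all $k<i_0$.

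Finally, let $a\ll b\ll c$ in $\str B_M$. Consider condition~\eqref{eq:P} for $(\iota a,\iota b,\iota c)$ and an index $k$ with $I_k\subseteq\ell(\iota b)$. These indices include all $k$ with $I_k\subseteq\ell(b)$. There are three cases.
\begin{itemize}
\item If $I_k\subseteq\ell(b)$, then $k<M$ and $d_k(\iota a,\iota b)=d_k(a,b)<M$. Since $v(\iota b,\iota c)$ and $v(b,c)$ agree on $I_0\cup\dots\cup I_{i_0-1}$ and $i_0\geq 2M$, the condition has the same truth value as for $(a,b,c)$.
\item If $I_k\not\subseteq\ell(b)$ and $k<i_0$, then $d_k(\iota a,\iota b)\geq\psi_k\geq i_0$, and $\varphi_{i_0}$ witnesses the condition.
\item If $k\geq i_0$, then $\varphi_k$ witnesses the condition.
\end{itemize}
Thus $P(\iota a,\iota b,\iota c)$ holds if and only if $P(a,b,c)$ does.
\end{proof}

\section{Failure of amalgamation}

We regard a pair of expansions as one expansion to the disjoint union of the two languages. Theorem~\ref{thm:main} is a consequence of the following statement.

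\begin{theorem}\label{thm:amalg}
Let $f\neq f'$, and let $y$ and $y'$ be completion points of $X_f$ and $X_{f'}$, respectively. If $y$ and $y'$ agree on all the relations $V_\varphi$, then $(y,y')$ is not persistent.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} using Theorem~\ref{thm:amalg}]
There are $2^{\mathfrak c}$ functions $f$. Let $Y$ be a flow with a completion point $\zeta$, and suppose that there are continuous equivariant surjections $\pi_f\colon Y\to X_f$ for more than $\mathfrak c$ of them. Such maps commute with the action of $\Emb(\str B,\str B)$, so they send completion points to completion points. The countably many symbols $V_\varphi$ have only $\mathfrak c$ interpretations on $\str B$. Hence $\pi_f(\zeta)$ and $\pi_{f'}(\zeta)$ agree on them for some $f\neq f'$. The pair $(\pi_f(\zeta),\pi_{f'}(\zeta))$ is a completion point of the image of $Y$ in $X_f\times X_{f'}$. It is therefore persistent, contrary to Theorem~\ref{thm:amalg}.
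\end{proof}

A completion point of $X_f$ may look quite different from $y_f$. We use only the following properties, in which $\prec$ is the strict part of $\preceq$, and the \emph{span} of $b_1,\dots,b_N$ consists of the sums $b_F$, $F\subseteq[N]$, and their complements.

\begin{lemma}\label{lem:axioms}
Every completion point of $X_f$ satisfies the following, where $R$ is any of the relations $R_z$ and $U_k$.
\begin{enumerate}[label=(\roman*)]
\item The relation $\preceq$ is a total preorder, each set $\{b:b\preceq a\}$ is a subalgebra, and no three pairwise disjoint non-empty sets are $\preceq$-equivalent.
\item If $R(a,b)$, then $a$ and $b$ are non-trivial, $R(a,\omega\setminus b)$ holds, and $R(a',b)$ holds for all non-trivial $a'\preceq a$.
\item If $R_z(b_{i-1},b_i)$ for all $i\in[N]$, then $T_{z,N}$ holds for all pairs from the span of $b_1,\dots,b_N$.
\item If $U_k(b_{i-1},b_i)$ for all $i\in[N]$, and $a,b,c$ from the span of $b_1,\dots,b_N$ satisfy $P(a,b,c)$, then $V_\varphi(b,c)$ for some $\varphi\in I_k\cup\dots\cup I_{k+N}$.
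\item If $T_{z,N}(a,b)$, $V_\varphi(a,b)$, and $\varphi\geq N$, then $\varphi\in A_{z,f(z)}$.
\item The relations $P$ and $R$ are non-empty on every atomless subalgebra.
\item Every atomless subalgebra contains disjoint $a_1,a_2$ and sets $b_i\subseteq a_i$ with $a_i\prec b_i$ for $i=1,2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Items (i)--(v) forbid certain patterns, so by Observation~\ref{obs:patterns} it suffices to check them in $y_f$. In (i), a set $a$ with $\ell(a)=t\geq1$ contains $t$ or $p(t)$, so no three such sets are pairwise disjoint. Items (ii) and (v) follow from the definitions and Lemma~\ref{lem:vW}(a).

Suppose that $W_A(b_{i-1},b_i)$ for all $i\in[N]$, and let $a\ll b$ lie in the span. Then $\partial b=\partial b_F$ and $\ell(a)=\ell(b_s)$ for some $s<\min F$. Hence $W_A(a,b_i)$ for all $i\in F$, and Lemma~\ref{lem:vW}(b) gives $v(a,b)\setminus N\subseteq A$. As $v$ is empty on the remaining pairs, this proves (iii). In (iv) it gives $d_k(a,b)\leq N$. We also have $I_k\subseteq\ell(b_1)\leq\ell(b)$, so~\eqref{eq:P} applies and (iv) follows.

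For (vi) and (vii) it suffices to find one instance in $y_f$. We have $P(h_1,h_2,h_3)$, because no $I_k$ is included in $\{0,1\}$. An instance of $R$ is given by Lemma~\ref{lem:vW}(c) with $M=2$, $v'(1,\{2\})=\emptyset$, and $\cA(1,\{2\})=\{A\}$ for the relevant $A$. For (vii), take $a_i=h_{s_i}$ and $b_i=h_{t_i}$, where $s_1\neq s_2$, $p(s_i)=0$, and $p(t_i)=s_i$.
\end{proof}

To apply (iii) and (iv) to a whole copy of $\str B$, we must link single instances of $R$ into an infinite sequence. The obstacle is that $\preceq$ need not be well-founded.

\begin{lemma}\label{lem:sequence}
In every completion point of $X_f$, and for each relation $R$ among the $R_z$ and $U_k$, there are $b_0,b_1,\ldots\in\str B$ such that $R(b_{t-1},b_t)$ for all $t\geq1$ and $b_1,b_2,\dots$ is a Haar sequence.
\end{lemma}
\begin{proof}
Roman numerals refer to Lemma~\ref{lem:axioms}. By a \emph{ring} we mean a subset of $\str B$ which is closed under unions and differences, has a non-empty member, and has no minimal non-empty member. If $d$ is a non-empty member of a ring $\cR$, then $\cR|d=\{b\in\cR:b\subseteq d\}$ is a ring. Call $\cR$ \emph{good} if for all $a,c\in\cR$ with $c\neq\emptyset$ there is a non-empty $d\in\cR|c$ such that $a\prec b$ for all non-empty $b\in\cR|d$.

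We first show that a good ring exists. Suppose not. We claim that every ring $\cR$ then has an element $g$ and includes a ring $\cR'$ such that
\begin{equation}\label{eq:below}
b\subseteq g\text{ and }b\preceq g\quad\text{for all }b\in\cR'.
\end{equation}
Let $a,c$ witness that $\cR$ is not good. Every non-empty member of $\cR|c$ includes a non-empty $b\in\cR$ with $b\preceq a$. Taking three disjoint such sets, we find by (i) a non-empty $c'\in\cR|c$ with $c'\prec a$. Put $g=a$ if $a$ meets $c'$, and $g=a\cup c'$ otherwise. In the second case $a=g\setminus c'$, so (i) gives $a\preceq g$ in both cases. Now $\cR'=\{b\in\cR:b\subseteq g\cap c',\ b\preceq a\}$ is a ring satisfying~\eqref{eq:below}.

Starting from $\cR_0=\str B$, we construct pairs $(g_t,\cR_t)$ as in~\eqref{eq:below} for $t\geq1$. Once $\cR_s$ is defined, fix pairwise disjoint non-empty $e_t\in\cR_s$ for $t\in p^{-1}(s)$. At step $t$, apply the claim to $\cR_{p(t)}|e$ for $2t-1$ pairwise disjoint non-empty sets $e\in\cR_{p(t)}|e_t$. By (i), one of the resulting pairs $(g_t,\cR_t)$ has $g_t$ inequivalent to each of $g_1,\dots,g_{t-1}$, and we choose it. Then $(g_t)$ is a Haar sequence of pairwise inequivalent sets, and $g_t\preceq g_s$ whenever $s\geq1$ and $t\in h_s$.

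By (i), for non-empty $F$ the sum $g_F$ is equivalent to its $\preceq$-largest term. If $g_E\subseteq g_F$, then $h_E\subseteq h_F\subseteq\bigcup_{s\in F}h_s$. For each $t\in E$, one of $t,p(t)$ lies in $h_E$, so $t\in h_s$ for some $s\in F$. Therefore $g_E\preceq g_F$. Of any two disjoint elements of the atomless algebra generated by $(g_t)$, one has the form $g_F$, and its subsets in this algebra have the form $g_E$. This contradicts (vii).

Now let $\cR$ be good, let $a\in\cR$ be non-trivial, and let $c\in\cR$ be non-empty. We claim that $R(a,b)$ for some $b\in\cR$ with $\emptyset\neq b\subsetneq c$. Take $d$ as in the definition of a good ring, and shrink it so that $d\neq c$. The members of $\cR|d$ which omit $\min d$, together with their complements in $\omega$, form an atomless subalgebra. By (vi), it contains $a',b$ with $R(a',b)$. By (i), every set is equivalent to its complement, so $a\prec a'$. By (ii), $R(a,b)$ holds, and we may replace $b$ by its complement to ensure that $b\subseteq d$.

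Finally, fix a non-trivial $b_0\in\cR$. For $t\geq1$, obtain $b_t$ from the last claim with $a=b_{t-1}$, taking for $c$ the intersection of $b_0$ with the cell in which the $t$-th term of the Haar sequence has to lie.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amalg}]
Suppose that $(y,y')$ is persistent, and fix $z$ with $f(z)\neq f'(z)$. Roman numerals again refer to Lemma~\ref{lem:axioms}. An infinite Haar sequence generates an atomless subalgebra, which is the union of the spans of its initial segments.

Apply Lemma~\ref{lem:sequence} to $R_z$ in $y$. By (vi) and (iii), there are $N$ and a triple $(a,b,c)$ such that $P(a,b,c)$ and $T_{z,N}(b,c)$ hold in $y$. Such triples occur in every atomless subalgebra, and in particular in the one given by Lemma~\ref{lem:sequence} for $R_z$ in $y'$. By (iii) for $y'$, there are thus $N'$ and a triple satisfying
\begin{equation}\label{eq:joint}
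P(a,b,c)\text{ and }T_{z,N}(b,c)\text{ in }y,\qquad T_{z,N'}(b,c)\text{ in }y'.
\end{equation}
Put $k=\max\{N,N'\}$. Since $(y,y')$ is persistent, a triple satisfying~\eqref{eq:joint} occurs in the subalgebra given by Lemma~\ref{lem:sequence} for $U_k$ in $y$. By (iv), this triple satisfies $V_\varphi(b,c)$ for some $\varphi\in I$ with $\varphi\geq k$. This relation holds in both $y$ and $y'$, so (v) gives $\varphi\in I\cap A_{z,0}\cap A_{z,1}$. But that set is empty.
\end{proof}

\section{Other infinite subalgebras}

We use the finite unions form of Hindman's theorem.
\begin{theorem}[Hindman~\cite{Hindman}]\label{thm:FU}
For every finite coloring of the non-empty finite subsets of $\omega$, there is an infinite family of pairwise disjoint non-empty finite sets whose non-empty finite unions all have the same color.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:hindman}]
Suppose first that $k=2$, so that embeddings of $\str A$ correspond to non-trivial elements of $\str B$. Given a finite coloring, label each such element by its own color and the color of its complement. Apply Theorem~\ref{thm:FU} to the finite unions of an infinite disjoint family in $\str B$. The resulting family generates a copy of the finite--cofinite algebra on which at most two colors occur.

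Still with $k=2$, let $\str C\subseteq\str B$ be infinite and not isomorphic to the finite--cofinite algebra. Then some $d\in\str C$ and its complement are both large. Given $n<\omega$, choose a channel $j$ such that $M_j=1$, $u_j$ is the characteristic function of $\omega\setminus d$, and $\lambda_j$ is an $\omega$-valued function with $\lambda_j(\{1\},0)=n$. Some $j$-class contains the minima of arbitrarily late subsets of $d$ in $\str C$. Lemma~\ref{lem:step}, applied to $d$ and $\omega\setminus d$ with this class and $\Sigma=\{j\}$, gives $g\in\str C$ with $0\notin g$ and $\rd_1(g)=(j,\{1\})$. So $\chi(g)=n$ for the coloring $\chi$ from the proof of Theorem~\ref{thm:universal}.

For $k\geq3$ we use the oscillation coloring of~\cite{BCC}. Let $b,c$ be the images of the first two atoms of $\str A$. Label each point of $\partial b+\partial c$ by the boundary to which it belongs, let $r$ be the number of maximal runs of equal labels, and assign the color $\max\{0,r-2\}$. Any infinite subalgebra has an infinite disjoint family, and hence pairwise disjoint elements $g_1\ll g_2\ll\cdots$. Let $b$ and $c$ be the unions of the odd-numbered and the even-numbered terms among $g_1,\dots,g_{n+2}$. The complement of $b\cup c$ is large, so it splits into $k-2$ non-empty elements of the subalgebra. This gives an embedding of color $n$.
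\end{proof}

\section*{AI use statement}
The proofs and the text of this paper were produced by an AI system.

\end{document}
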